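# A necessary and sufficient condition for solvability and well-posedness of semilinear heat equations in Orlicz spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $\partial_tu+(-\Delta+\varrho|x|^2)^\beta u=f(u)$ on $\mathbb R^d$, with $\varrho\ge0$ and $0<\beta\le1$. Put $a=d/(2\beta)$ and
$$\Phi_f(s)=s\Big(1+\int_1^s f(y)\,y^{-2-1/a}\,dy\Big)^a .$$
For every continuous nondecreasing $f\ge 0$ and every Young function $\Phi$, we prove that all nonnegative data in the Morse–Transue space $M_\Phi$ have local nonnegative solutions if and only if $\Phi\gtrsim\Phi_f$ at infinity. No convexity, regular variation or growth condition is imposed on $f$. We obtain the corresponding characterisations for $L_\Phi$ and for rearrangement-invariant spaces. The same condition, written for the Lipschitz modulus of $f$, gives well-posedness. It is strictly weaker than the integral condition of Fujishima–Hisa–Laister and Bhimani–Majdoub–Manna, and it is necessary for odd $f$ that are nonnegative and convex on $[0,\infty)$.

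## 1. Introduction

Let $d\ge1$, $0<\beta\le1$, $\varrho\ge0$ and $a=d/(2\beta)$. We consider
$$\partial_tu+(-\Delta+\varrho|x|^2)^\beta u=f(u)\quad\text{in }\mathbb R^d\times(0,T),\qquad u(0)=u_0. \tag{P}$$
Let $S(t)$ be the linear semigroup and put $D[h](t)=\int_0^tS(t-s)h(s)\,ds$. A *solution* is an a.e. finite measurable function satisfying $u=S(t)u_0+D[f(u)]$ a.e., with absolutely convergent integrals. A datum $u_0\ge0$ is *solvable* if (P) has a nonnegative solution for some $T>0$.

A *Young function* is a convex $\Phi:[0,\infty)\to[0,\infty)$ that vanishes exactly at $0$. The Orlicz space $L_\Phi$ carries the norm
$$\|u\|_\Phi=\inf\Big\{k>0:\int\Phi(|u|/k)\le1\Big\}.$$
Its closed subspace $M_\Phi$ consists of those $u$ with $\int\Phi(|u|/k)<\infty$ for all $k>0$. A solution is *mild* if $u\in C([0,T),M_\Phi)$ and $u(0)=u_0$. It is *regular* if, in addition, $u\in L^\infty_{\rm loc}((0,T),L^\infty)$.

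We write $g\lesssim h$ if $g(s)\le h(Ks)$ for some $K$ and all large $s$, and $g\approx h$ if also $h\lesssim g$. If $f$ is locally Lipschitz, $\ell(s)$ denotes its Lipschitz constant on $[-s,s]$. The mean of $u$ over a set $E$ is $\langle u\rangle_E$, and $B_r$ is the ball of radius $r$ centred at $0$.

### 1.1 Known results

The most general well-posedness results in Orlicz spaces are due to Fujishima, Hisa and Laister [8] for $\beta=1$, $\varrho=0$, and to Bhimani, Majdoub and Manna [3] for $0<\beta\le1$, $\varrho>0$. For an $N$-function $\Phi$, they prove local well-posedness in $M_\Phi$ when
$$\int_1^\infty x^{-1-1/a}\,\ell\big(\lambda\Phi^{-1}(x)\big)\,dx<\infty\quad\text{for some }\lambda>0. \tag{I}$$
Small data give global solutions if the same integral over $(0,\infty)$ is small. For $\varrho>0$, this is also true under (I) and a Dini condition on $\ell$ at $0$ [3].

Condition (I) is not necessary: it misses the critical Lebesgue space of Weissler [16] and Brezis–Cazenave [4]. The converse in [3, 8] gives nonexistence in $L_\Phi$ for $\Phi\lesssim f$. It requires convex $f$ with $\log f$ regularly varying of index $\rho\in(0,\infty]$, among other hypotheses. Section 9 of [3] asks what replaces (I) as a characterisation. It also lists as open the case $\rho=0$, nonlinearities with a linear part, and uniqueness of mild solutions.

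For arbitrary nondecreasing $f$, a characterisation is known in Lebesgue spaces. It is due to Laister, Robinson, Sierżęga and Vidal-López [12], and concerns the Laplacian and solutions that stay bounded in $L^q$. Sharp integrability conditions or optimal singularities are known for:

- powers [1, 10, 11];
- powers with logarithmic factors [6, 14];
- classes of $f$ for which $f'(s)\int_s^\infty dy/f(y)$ has a limit [7, 9, 14].

For convex $f$, Baras and Pierre [1] give an implicit criterion by duality.

### 1.2 New results

For nondecreasing $f:[0,\infty)\to[0,\infty)$ define
$$H_f(s)=1+\int_1^{\max\{1,s\}}f(y)\,y^{-2-1/a}\,dy,\qquad \Phi_f(s)=s\,H_f(s)^a .$$

**Theorem 1 (two-sided criterion).** There are constants $c_*,C_*>0$, depending only on $d$ and $\beta$, with the following properties. Let $f:[0,\infty)\to[0,\infty)$ be continuous and nondecreasing, and let $u_0\ge0$.

(a) If $\langle u_0\rangle_E\le c_*\Phi_f^{-1}(1/|E|)$ for all sets $E$ of positive measure and sufficiently small diameter, then $u_0$ is solvable.

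(b) If $u_0$ is solvable, then $\langle u_0\rangle_{B_r}\le C_*\Phi_f^{-1}(1/|B_r|)$ for all sufficiently small $r$.

(c) If $H_f$ is unbounded, there is a radially nonincreasing $\mu_f\in L^1_{\rm loc}$ such that $\gamma\mu_f$ is solvable for $0\le\gamma\le c_*/2$ and is not solvable for $\gamma>C_*$.

**Theorem 2 (characterisation of local existence).** Let $f$ be as in Theorem 1 and let $\Phi$ be a Young function.

(a) Every nonnegative $u_0\in M_\Phi$ is solvable if and only if $\Phi_f\lesssim\Phi$.

(b) Every nonnegative $u_0\in L_\Phi$ is solvable if and only if $\limsup_{s\to\infty}\Phi_f(Ks)/\Phi(s)<\infty$ for every $K>0$.

(c) Let $X$ be a rearrangement-invariant Banach function space on $\mathbb R^d$, with fundamental function $\varphi_X(|E|)=\|1_E\|_X$. Every nonnegative $u_0\in X$ of absolutely continuous norm is solvable if and only if
$$\liminf_{\sigma\to0}\varphi_X(\sigma)\,\Phi_f^{-1}(1/\sigma)>0.$$

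When one of these conditions fails, the unsolvable datum can be chosen with compact support.

**Theorem 3 (sharp well-posedness).** Let $f:\mathbb R\to\mathbb R$ be locally Lipschitz with $f(0)=0$, and let $\Phi$ be a Young function. Suppose that, for some $K>0$,
$$\int_1^s\ell(y)\,y^{-1-1/a}\,dy\le\Big(\frac{\Phi(Ks)}{s}\Big)^{1/a}\qquad(s\ge1). \tag{W}$$
Then the following hold.

(i) Each $u_0\in M_\Phi$ has a unique maximal regular solution. If its lifespan $T^*$ is finite, then $\|u(t)\|_\infty\to\infty$ as $t\uparrow T^*$.

(ii) For each compact $\mathcal K\subset M_\Phi$ there are $T,C>0$ such that the solutions with data $u_0,v_0\in\mathcal K$ exist on $[0,T]$ and satisfy
$$\|u(t)-v(t)\|_\Phi+\frac{\|u(t)-v(t)\|_\infty}{\Phi^{-1}(t^{-a})}\le C\|u_0-v_0\|_\Phi\qquad(0<t\le T).$$
Moreover $\|u(t)\|_\infty/\Phi^{-1}(t^{-a})\to0$ as $t\to0$, uniformly on $\mathcal K$.

(iii) Nonnegativity is preserved if $f\ge0$ on $[0,\infty)$. Order is preserved if $f$ is nondecreasing.

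Conversely, suppose that $f$ is nonnegative and nondecreasing on $[0,\infty)$, and that $s\ell(s)\le Cf(Cs)$ for large $s$. If (W) fails, then some nonnegative $u_0\in M_\Phi$ is not solvable. For such $f$, therefore, (i)–(iii) hold **if and only if** (W) holds.

The converse covers every odd $f$ that is nonnegative and convex on $[0,\infty)$, because $sf'(s)\le f(2s)$. For the same reason it covers every $f$ satisfying the hypotheses (C) and ($\Lambda$) of [3, 8], which require positivity and convexity on $(0,\infty)$ and $\ell\le Cf'$ at infinity.

**Theorem 4 (small data).** Let $f$ be locally Lipschitz with $f(0)=0$, and let $\Phi$ be a Young function.

(a) Suppose that, for some $K>0$,
$$\int_0^s\ell(y)\,y^{-1-1/a}\,dy\le\Big(\frac{\Phi(Ks)}{s}\Big)^{1/a}\qquad(s>0). \tag{W$_0$}$$
Then all sufficiently small $u_0\in M_\Phi$ have global regular solutions, and
$$\|u(t)\|_\Phi+\frac{\|u(t)\|_\infty}{\Phi^{-1}(t^{-a})}\le C\|u_0\|_\Phi\qquad(t>0).$$

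(b) Let $\varrho=0$, and let $f$ be nonnegative and nondecreasing on $[0,\infty)$. Suppose that all sufficiently small nonnegative data in $M_\Phi$ have nonnegative global solutions bounded in $L_\Phi$. Then (W$_0$) holds with $f(y)/y$ in place of $\ell(y)$. If $f$ is also odd and convex on $[0,\infty)$, then (W$_0$) itself holds.

(c) Let $\varrho>0$ and $\lambda_\beta=(d\sqrt\varrho)^\beta$. Assume (W) and
$$\limsup_{z\to0}|f(z)/z|<b<\lambda_\beta.$$
Then all sufficiently small $u_0\in M_\Phi$ have global regular solutions, and
$$\|u(t)\|_\Phi+\|u(t)\|_\infty\le Ce^{-(\lambda_\beta-b)t}\|u_0\|_\Phi\qquad(t\ge1).$$
If $\int_0^1\ell(r)\,dr/r<\infty$, this estimate holds with $b=0$.

In (c), the threshold $\lambda_\beta$ for decay cannot be raised: for $f(z)=\lambda_\beta z$, multiples of the ground state are stationary.

**Proposition 5 (unconditional uniqueness).** Suppose that $|f(z)|^r\le\Phi(K|z|)$ for large $|z|$, for some $K>0$ and $r>\max\{1,a\}$. Then every mild solution is regular. Under the hypotheses of Theorem 3, uniqueness therefore holds in $C([0,T),M_\Phi)$.

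### 1.3 Examples and scope

Put $p_*=1+1/a$. Direct integration gives the first five rows of the table. The last row is proved in Section 8.

| $f(s)$ for large $s$ | $\Phi_f(s)$, up to $\approx$ |
|---|---|
| $\int^\infty f(y)y^{-1-p_*}dy<\infty$ | $s$ |
| $s^{p_*}/\log s$ | $s(\log\log s)^a$ |
| $s^{p_*}\log^ms$, $m>-1$ | $s(\log s)^{a(m+1)}$ |
| $s^p\log^ms$, $p>p_*$ | $s^{a(p-1)}(\log s)^{am}$ |
| $\exp(\log^qs)$, $q>1$ | $s^{-a}\exp(a\log^qs)$ |
| $f$ unbounded and $f^2\lesssim f$ | $f$ |

For example, let $f(u)=|u|^{p-1}u\log^m(1+|u|)$ with $p>p_*$ and $m\ge0$. Well-posedness in $L^{a(p-1)}\log^rL$ is obtained in [3] for $r>a(m+1)$, $r\ge1$. By Theorem 3, it holds exactly when $r\ge am$.

In Section 8 we show that (I) implies (W), and that the critical-function theorems of [3, 8] follow from ours. The results above thus answer the four questions from [3] mentioned in Section 1.1. To my knowledge, Theorems 1–3 are new in this generality even for $u_t=\Delta u+f(u)$.

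We do not treat $\beta>1$. For special $f$, finer information on individual data is known and is not superseded here. This includes the capacitary criteria for pure powers in [5] and the dilation-critical profiles in [3, 7].

Barriers of the form $\Psi^{-1}(S(t)\Psi(u_0))$ come from [10, 14, 15], and the uniqueness argument is that of [4]. Accumulating lower bounds over parabolic scales is also an established idea; see [10, 12]. There are two new ingredients. One is the choice $\Psi(s)=\sqrt{s\Phi(s)}$, combined with an estimate over dyadic level sets (Lemma 7). The other is a telescoping argument that needs neither convexity nor blow-up for the associated ODE (Lemma 8).

## 2. The semigroup

The kernel $k_t(x,y)$ of $S(t)$ is given by subordination:
$$k_t=\mathbb E\,\mathcal M_{t^{1/\beta}Z}.$$
Here $Z$ is a positive $\beta$-stable random variable, with $Z=1$ if $\beta=1$. With $\omega=\sqrt\varrho$, the Mehler kernel is
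$$\mathcal M_s(x,y)=\Big(\frac{\omega}{2\pi\sinh2\omega s}\Big)^{d/2}\exp\Big(-\frac\omega4\big[|x+y|^2\tanh\omega s+|x-y|^2\coth\omega s\big]\Big).$$
For $\omega=0$ it is the Gaussian kernel.

Write $B(t)=B_{t^{1/(2\beta)}}$, so that $|B(t)|=|B_1|t^a$. Put $T_\varrho=\varrho^{-\beta/2}\in(0,\infty]$. There are constants $\kappa\ge1$ and $c_0>0$, depending only on $d$ and $\beta$, such that the following hold.

- **(K1)** $k_t$ is positive and symmetric, satisfies the semigroup identity, and $\int k_t(x,y)\,dy\le1$.
- **(K2)** $\|S(t)g\|_\infty\le\kappa t^{-a}\sup_z\int_{z+B(t)}|g|$.
- **(K3)** $k_\tau(x,y)\ge c_0t^{-a}$ whenever $t/2\le\tau\le t<T_\varrho$ and $x,y\in B(t)$.

Property (K1) and the domination of $k_t$ by the free fractional heat kernel are in [3, Section 2 and Lemma 4.1]. The free kernel is at most $Ct^{-a}(1+t^{-1/(2\beta)}|x-y|)^{-d-2\beta}$. Summing over a grid of cubes gives (K2).

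For (K3), fix $0<z_1<z_2$ with $\mathbb P(z_1\le Z\le z_2)\ge1/2$. On this event, $s=\tau^{1/\beta}Z$ is comparable to $t^{1/\beta}$, and $\omega s\le z_2$. Hence $\sinh2\omega s\le C\omega s$ and $\omega\tanh\omega s\le\omega\coth\omega s\le C/s$. Since $|x\pm y|^2\le4t^{1/\beta}$, we get $\mathcal M_s(x,y)\ge ct^{-a}$, and (K3) follows.

By (K1) and Jensen's inequality, $S(t)$ is a contraction on $L_\Phi$ and preserves $M_\Phi$. It is strongly continuous on $L^1$ [3, Section 4], and therefore on $M_\Phi$. Indeed, $L^1\cap L^\infty$ is dense in $M_\Phi$, and a uniformly bounded sequence that converges in $L^1$ converges in $L_\Phi$.

For $\varrho>0$ we shall also use the bound [3, Theorem A]
$$\|S(t)\|\le2^{d/2}e^{-\lambda_\beta t}\quad\text{on }L_\Phi\text{ and on }L^\infty. \tag{1}$$

## 3. The barrier

Call $\Phi$ a *gauge* if $\Phi(0)=0$ and $\Phi(s)/s$ is positive, continuous and nondecreasing on $(0,\infty)$. Young functions and the functions $\Phi_f$ are gauges. A gauge is an increasing homeomorphism of $[0,\infty)$, and
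$$C\Phi(s)\le\Phi(Cs)\qquad(C\ge1). \tag{2}$$
We use (2) freely to absorb constants into dilations.

Given a gauge $\Phi$ and a measurable $g\ge0$, define
$$\psi(s)=\Big(\frac{\Phi(s)}s\Big)^{1/2},\qquad\Psi(s)=s\psi(s),\qquad V(t)=\Psi^{-1}\Big(\tfrac12S(t)\Psi(g)\Big). \tag{3}$$
Then $\Phi=\Psi\psi$ and $S(t-s)\Psi(V(s))=\Psi(V(t))$. The case $g=0$ is trivial throughout, so we assume $g\neq0$. Then $V>0$.

**Lemma 6.** If $V$ is finite on $\mathbb R^d\times(0,T]$, then on this set
$$S(t)g\le3V(t),\qquad D[V](t)\le2tV(t),\qquad\Phi(V(t))\le S(t)\Phi(g).$$
If $\Phi(g)\in L^1$, then $V$ is finite for all $t>0$.

*Proof.* Since $\psi$ is nondecreasing, for $z\ge0$ and $v>0$ we have
$$z\le v+\frac{\Psi(z)}{\psi(v)},\qquad\Psi(z)\le\Psi(v)+\frac{\Phi(z)}{\psi(v)}. \tag{4}$$
The second inequality and (K2) give the finiteness statement.

Fix $(x,t)$ and take $v=V(x,t)$. The first inequality in (4) gives
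$$S(t)g(x)\le v+\frac{2\Psi(v)}{\psi(v)}=3v,\qquad S(t-s)V(s)(x)\le v+\frac{\Psi(v)}{\psi(v)}=2v.$$
The second gives $2\Psi(v)\le\Psi(v)+S(t)\Phi(g)(x)/\psi(v)$, that is, $\Phi(v)\le S(t)\Phi(g)(x)$. ∎

**Lemma 7.** Suppose that $\Phi(V(x,t))\le(\varepsilon/t)^a$ on $\mathbb R^d\times(0,T]$. Let $J$ be $\{0,1,2,\dots\}$ or $\mathbb Z$, and let $b_j\ge0$ satisfy
$$\sum_{j\in J,\ j\le k}b_j2^{-j/a}\le A\Big(\frac{\Phi(2^k)}{2^k}\Big)^{1/a}\qquad(k\in J). \tag{5}$$
Then, with $C_a=2+2^{1+2/a}$,
$$D\Big[\sum_{j\in J}b_j2^j1_{\{V>2^j\}}\Big]\le C_aA\varepsilon\,V\quad\text{on }\mathbb R^d\times(0,T].$$

*Proof.* Put $h_j=b_j2^{-j/a}$ and $\psi_j=\psi(2^j)$. Then (5) reads $\sum_{j\le k}h_j\le A\psi_k^{2/a}$.

The set $\{V(\cdot,s)>2^j\}$ is empty unless
$$s<\varepsilon\Phi(2^j)^{-1/a}=\varepsilon2^{-j/a}\psi_j^{-2/a}.$$
Its indicator is at most $1$ and at most $\Psi(V(s))/\Psi(2^j)$. Fix $(x,t)$ and let $v=V(x,t)$. It follows that
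$$D\big[b_j2^j1_{\{V>2^j\}}\big](x,t)\le\varepsilon\,h_j\psi_j^{-2/a}\,2^j\min\Big\{1,\frac{\Psi(v)}{\Psi(2^j)}\Big\}.$$

Since $h_j\psi_j^{-2/a}\le A$, the terms with $2^j\le v$ contribute at most $2A\varepsilon v$.

The remaining terms contribute at most
$$\varepsilon v\,\psi(v)\sum_{2^j>v}h_j\psi_j^{-1-2/a}.$$
Partition their indices into the sets
$$J_n=\{j\in J:\ 2^j>v,\ \ 2^n\psi(v)\le\psi_j<2^{n+1}\psi(v)\},\qquad n\ge0.$$
Apply (5) at the largest element of any finite subset of $J_n$. This gives $\sum_{j\in J_n}h_j\le A(2^{n+1}\psi(v))^{2/a}$. Hence $J_n$ contributes at most $2^{2/a}2^{-n}A\varepsilon v$. Summing over $n$ completes the proof. ∎

## 4. A lower bound

Put $c_1=2^{-a}c_0|B_1|$.

**Lemma 8.** Let $f\ge0$ be nondecreasing on $[0,\infty)$, and let $u\ge0$ be a solution on $(0,T)$ with datum $u_0\ge0$. For $t_0>0$ put
$$t_n=4^nt_0,\qquad Q_n=B(t_n)\times(t_n,2t_n),\qquad m=\int_{B(t_0)}u_0,\qquad y_0=c_1\langle u_0\rangle_{B(t_0)}.$$
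Suppose that $2t_N\le\min\{T,T_\varrho\}$ and $\operatorname{ess\,inf}_{Q_N}u\le Y$, where $0<Y<\infty$. Then $m<\infty$. If $y_0>Y$, then
$$m^{1/a}\int_Y^{y_0}f(y)\,y^{-2-1/a}\,dy\le C_1,\qquad C_1=C_1(d,\beta).$$

*Proof.* Let $(x,t)\in Q_n$ with $n\le N$. By (K3), $k_t(x,y)\ge c_0(2t_n)^{-a}$ for $y\in B(t_0)$. Since $u$ is finite a.e., this gives $m<\infty$. If $(y,s)\in Q_i$ with $i<n$, then $s<t/2$, and so $k_{t-s}(x,y)\ge c_0(2t_n)^{-a}$ as well.

Assume $y_0>Y$, and define
$$m_0=m,\qquad y_n=c_0(2t_n)^{-a}m_n,\qquad m_{n+1}=m_n+|Q_n|f(y_n).$$
This agrees with the definition of $y_0$. The cylinders $Q_i$ are disjoint and $f$ is nondecreasing. The integral equation therefore gives, by induction, $u\ge y_n$ a.e. on $Q_n$ for $n\le N$. In particular $y_N\le Y$. Let $N'\ge1$ be the first index with $y_{N'}\le Y$.

Write $m_{n+1}=m_n(1+\theta_n)$. From the definitions, with $c_2=c_1c_0^{1/a}/2$,
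$$\theta_n=c_1t_n\frac{f(y_n)}{y_n}=c_2\,m_n^{1/a}f(y_n)\,y_n^{-1-1/a},\qquad y_{n+1}=4^{-a}\big(y_n+c_1t_nf(y_n)\big).$$

We claim that $\theta_n<4^a$ for $n<N'$. Suppose instead that $\theta_n\ge4^a$. If $i\ge n$ and $y_i\ge y_n$, then
$$y_{i+1}\ge4^{-a}c_1t_if(y_i)\ge4^{-a}c_1t_nf(y_n)\ge y_n.$$
By induction $y_{N'}\ge y_n>Y$, a contradiction. This proves the claim.

On $[0,4^a]$ we have $1-(1+\theta)^{-1/a}\ge c_3\theta$ with $c_3=c_3(a)>0$. Hence, for $n<N'$,
$$
\begin{aligned}
m_n^{-1/a}-m_{n+1}^{-1/a}&\ge c_2c_3\,f(y_n)\,y_n^{-1-1/a}\\
&\ge c_4\int_{4^{-a}y_n}^{y_n}f(y)\,y^{-2-1/a}dy\ \ge\ c_4\int_{y_{n+1}}^{y_n}f(y)\,y^{-2-1/a}dy .
\end{aligned}
$$
The second inequality uses the monotonicity of $f$. The last integral is oriented, and the last inequality holds because $y_{n+1}\ge4^{-a}y_n$. Both sides telescope when summed over $n<N'$. Since $y_{N'}\le Y$, the lemma follows with $C_1=1/c_4$. ∎

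## 5. Proofs of Theorems 1 and 2

### Proof of Theorem 1(a)

Use (3) with $\Phi(s)=\Phi_f(18s)$ and $g=u_0$. Put $\theta=18c_*$, where $c_*\le1/18$ is chosen below. By the hypothesis and (2), there is $r>0$ such that
$$|E|\,\Phi(\langle u_0\rangle_E)\le\theta$$
whenever $E$ lies in a ball $B$ of radius $r$, with any centre.

For $\lambda,\sigma>0$ let $E_\sigma=B\cap\{u_0>\lambda,\ \psi(u_0)>\sigma\}$. If $|E_\sigma|>0$, the mean $z=\langle u_0\rangle_{E_\sigma}$ lies in the interval $\{s>\lambda:\psi(s)>\sigma\}$. Therefore
$$\int_{E_\sigma}u_0=\frac{|E_\sigma|\,\Phi(z)}{\psi(z)^2}\le\frac{\theta}{\max\{\sigma,\psi(\lambda)\}^2}.$$
Integrating over $\sigma\in(0,\infty)$ gives
$$\int_{B\cap\{u_0>\lambda\}}\Psi(u_0)\le\frac{2\theta}{\psi(\lambda)}.$$
By (K1) and (K2), for $t\le r^{2\beta}$ and every $\lambda>0$,
$$2\Psi(V(x,t))\le\Psi(\lambda)+\frac{2\kappa\theta\,t^{-a}}{\psi(\lambda)}.$$
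Thus $V$ is finite. Taking $\lambda=V(x,t)$ yields $\Phi(V)\le(\varepsilon/t)^a$ with $\varepsilon=(2\kappa\theta)^{1/a}$.

Let $U=1+4V$ and $b_j=2^{-j}f(9\cdot2^j)$ for $j\ge0$. If $2^j<V\le2^{j+1}$, then $U\le9\cdot2^j$. Hence
$$f(U)\le f(5)+\sum_{j\ge0}b_j2^j1_{\{V>2^j\}}.$$
Since $f$ is nondecreasing,
$$\sum_{j=0}^kb_j2^{-j/a}\le C(a)\int_9^{18\cdot2^k}f(y)\,y^{-2-1/a}dy\le C(a)H_f(18\cdot2^k).$$
So (5) holds with $A$ depending only on $a$. Choose $c_*=c_*(d,\beta)$ so that $C_aA\varepsilon\le1$. For $t\le r^{2\beta}$ with $tf(5)\le1$, Lemmas 6 and 7 give
$$S(t)u_0+D[f(U)]\le3V+tf(5)+V\le U.$$
The iterates $u^{(0)}=0$, $u^{(n+1)}=S(t)u_0+D[f(u^{(n)})]$ therefore increase and stay below $U$. By monotone convergence and the continuity of $f$, their limit is a solution. ∎

### Proof of Theorem 1(b)

Let $u\ge0$ be a solution on $(0,T)$. Fix a finite $\tau>0$ with $2\tau\le\min\{T,T_\varrho\}$. Since $u$ is finite a.e., there is $Y\ge1$ with
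$$\big|\{u>Y\}\cap\big(B(\tau)\times(0,2\tau)\big)\big|<|B_1|(\tau/4)^{1+a}.$$
Given $t_0\le\tau$, choose $N$ with $\tau/4<t_N\le\tau$. Then $Q_N\subset B(\tau)\times(0,2\tau)$ and $|Q_N|>|B_1|(\tau/4)^{1+a}$. Hence $\operatorname{ess\,inf}_{Q_N}u\le Y$, and Lemma 8 gives
$$m^{1/a}H_f(y_0)\le m^{1/a}H_f(Y)+C_1.$$
This inequality is trivial when $y_0\le Y$.

The number $Y$ does not depend on $t_0$, and $m\to0$ as $t_0\to0$. So for small $t_0$,
$$|B(t_0)|\,\Phi_f\big(c_1\langle u_0\rangle_{B(t_0)}\big)=c_1m\,H_f(y_0)^a\le c_1(2C_1)^a.$$
The assertion follows from (2). ∎

### Proof of Theorem 1(c)

Let
$$\phi(\sigma)=\sigma\Phi_f^{-1}(1/\sigma)=H_f\big(\Phi_f^{-1}(1/\sigma)\big)^{-a}.$$
Then $\phi$ is nondecreasing, $\phi(\sigma)/\sigma$ is nonincreasing, and $\phi(0+)=0$. Its least concave majorant $\tilde\phi$ satisfies $\phi\le\tilde\phi\le2\phi$ [2, Chapter 2, §5].

Put $\mu_f(x)=\tilde\phi'(|B_1||x|^d)$. Then $\int_E\mu_f\le\tilde\phi(|E|)$, with equality when $E=B_r$. Now apply (a) and (b). ∎

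### Proof of Theorem 2

**(c)** We use three standard facts [2, Chapters 1 and 2]:

- $\langle|u|\rangle_E\le\|u1_E\|_X/\varphi_X(|E|)$;
- if $u$ has absolutely continuous norm, then $\|u1_E\|_X\to0$ as $|E|\to0$;
- the functions of absolutely continuous norm form a closed subspace.

If the lower limit is positive, the first two facts give $\langle u_0\rangle_E=o\big(\Phi_f^{-1}(1/|E|)\big)$ as $|E|\to0$. Then Theorem 1(a) applies.

If the lower limit is zero, choose $\sigma_n\downarrow0$ with $\varphi_X(\sigma_n)\Phi_f^{-1}(1/\sigma_n)\le4^{-n}$. Let $E_n$ be the ball centred at $0$ of measure $\sigma_n$, and put
$$u_0=\sum_{n\ge1}2^n\,\Phi_f^{-1}(1/\sigma_n)\,1_{E_n}.$$
The series converges in $X$. Since $\varphi_X(0+)=0$, each term has absolutely continuous norm, and hence so does $u_0$. But $\langle u_0\rangle_{E_n}\ge2^n\Phi_f^{-1}(1/|E_n|)$. By Theorem 1(b), $u_0$ is not solvable.

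**(a)** Take $X=L_\Phi$, so that $\varphi_X(\sigma)=1/\Phi^{-1}(1/\sigma)$. The condition in (c) then says that $\Phi^{-1}\le K\Phi_f^{-1}$ near infinity, which is $\Phi_f\lesssim\Phi$. Elements of $M_\Phi$ have absolutely continuous norm, and the series above converges in $M_\Phi$. This proves (a).

**(b)** Suppose that the condition holds and that $\int\Phi(u_0/k)<\infty$. Then $\Phi_f(ks/c_*)\le C(1+\Phi(s))$ for all $s\ge0$. By Jensen's inequality,
$$|E|\,\Phi_f\big(\langle u_0\rangle_E/c_*\big)\le C\Big(|E|+\int_E\Phi(u_0/k)\Big).$$
The right side is at most $1$ when $|E|$ is small, so Theorem 1(a) applies.

If the condition fails, there are $K>0$ and $s_n\to\infty$ with $\Phi_f(Ks_n)\ge2^n\Phi(s_n)$. Let $E_n$ be the ball centred at $0$ of measure $1/\Phi_f(Ks_n)$, and put $u_0=2C_*K\sup_ns_n1_{E_n}$. Then
$$\int\Phi\Big(\frac{u_0}{2C_*K}\Big)\le\sum_n|E_n|\Phi(s_n)\le1,\qquad\langle u_0\rangle_{E_n}\ge2C_*\Phi_f^{-1}(1/|E_n|).$$
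So $u_0\in L_\Phi$, and $u_0$ is not solvable by Theorem 1(b). ∎

## 6. Proof of Theorem 3

**Step 1: normalisation.** Replacing $\Phi$ by $\Phi(N\,\cdot)$ leaves $M_\Phi$ unchanged, multiplies the norm by $N$, and divides $\Phi^{-1}$ by $N$. The assertions are invariant under this change.

Put $b_j=\ell(12\cdot2^j)$. Since $\ell$ is nondecreasing,
$$\sum_{j=0}^kb_j2^{-j/a}\le C(a)\int_{12}^{24\cdot2^k}\ell(y)\,y^{-1-1/a}dy.$$
After replacing $\Phi$ by $\Phi(24K\,\cdot)$, condition (W) therefore gives (5) with $J=\{0,1,\dots\}$. Fix $\varepsilon_0\in(0,1]$ with $2C_aA\varepsilon_0\le1/4$, and put $\theta=\varepsilon_0^a/(4\kappa)$.

**Step 2: the barrier.** Let $M>0$, and let $g\ge0$ satisfy
$$\Phi(g)\in L^1,\qquad\int_{\{g>M\}}\Phi(g)\le3\theta. \tag{6}$$
Choose $T=T(M)\in(0,1]$ with $T^a\Phi(M)\le\kappa\theta$ and $8\ell(6)T\le1$. Define $V$ by (3). By Lemma 6 and (K2), for $0<t\le T$,
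$$\Phi(V(t))\le\Phi(M)+\kappa t^{-a}\int_{\{g>M\}}\Phi(g)\le(\varepsilon_0/t)^a. \tag{7}$$
Lemma 6 also gives $\int\Phi(V(t))\le\int\Phi(g)$. Hence
$$\|V(t)\|_\Phi\le G:=\max\Big\{1,\int\Phi(g)\Big\},\qquad\|V(t)\|_\infty\le\Phi^{-1}(t^{-a}). \tag{8}$$
Next,
$$\ell(6V)V\le\ell(6)V+2\sum_{j\ge0}b_j2^j1_{\{V>2^j\}}.$$
Lemmas 6 and 7 therefore give
$$D[\ell(6V)V](t)\le\big(2\ell(6)t+2C_aA\varepsilon_0\big)V(t)\le\tfrac12V(t). \tag{9}$$
The first inequality in (7) holds for every $M$, so $t^a\|\Phi(V(t))\|_\infty\to0$ as $t\to0$. On short time intervals we may thus replace $\varepsilon_0$ in (9) by an arbitrarily small number. With (8), this gives
$$\|D[\ell(6V)V](t)\|_\Phi\to0\qquad(t\to0). \tag{10}$$

**Step 3: contraction.** Let $u_0\in M_\Phi$ with $|u_0|\le g$. Define
$$\mathcal X=\{u\in C([0,T],M_\Phi):\ u(0)=u_0,\ |u(t)|\le6V(t)\text{ for }0<t\le T\},$$
with the metric
$$\operatorname{dist}(u,v)=\inf\{c:\ |u(t)-v(t)|\le cV(t)\text{ for }0<t\le T\}.$$
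By (8), $\mathcal X$ is complete. By Lemma 6, it contains $S(\cdot)u_0$. For $\mathcal Fu=S(\cdot)u_0+D[f(u)]$, Lemma 6 and (9) give
$$|\mathcal Fu|\le3V+6D[\ell(6V)V]\le6V,\qquad|\mathcal Fu-\mathcal Fv|\le\tfrac12\operatorname{dist}(u,v)\,V.$$

It remains to check that $\mathcal Fu$ is continuous. For $\delta>0$, the function $u$ is bounded on $\mathbb R^d\times[\delta,T]$, so $f(u)\in C([\delta,T],M_\Phi)$. Hence $D[f(u)1_{\{s>\delta\}}]$ belongs to $C([0,T],M_\Phi)$ and vanishes at $t=0$. By the semigroup property and contractivity,
$$\sup_{t\le T}\|D[f(u)1_{\{s\le\delta\}}](t)\|_\Phi\le6\sup_{t\le\delta}\|D[\ell(6V)V](t)\|_\Phi.$$
The right side tends to $0$ with $\delta$, by (10). Thus $\mathcal Fu\in\mathcal X$.

The fixed point $u(\cdot\,;u_0)$ of $\mathcal F$ is a regular solution. It is the limit of the Picard iterates starting from $S(\cdot)u_0$, so it does not depend on $g$ or on the normalisation of $\Phi$. If $u_0$ is bounded, then so is this solution, as the choice $g=|u_0|$ shows.

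Suppose now that $|u_0|,|v_0|\le g$ and $|u_0-v_0|\le\sigma g$. Let $c$ be the least constant for which the two solutions satisfy $|u-v|\le cV$. Then $c\le12$, and Lemma 6 and (9) give $c\le3\sigma+c/2$. Hence
$$|u-v|\le6\sigma V. \tag{11}$$

**Step 4: proof of (ii).** Let $\mathcal K\subset M_\Phi$ be compact. The continuous functions $u_0\mapsto\|(|u_0|-M/2)_+\|_\Phi$ decrease to $0$ as $M\to\infty$. By Dini's theorem, the convergence is uniform on $\mathcal K$. Since $|u_0|1_{\{|u_0|>M\}}\le2(|u_0|-M/2)_+$, we can fix $M$ with
$$\int_{\{|u_0|>M\}}\Phi(|u_0|)\le\theta\qquad(u_0\in\mathcal K).$$
Also, $\int\Phi(|u_0|)$ is bounded on $\mathcal K$: cover $\mathcal K$ by finitely many balls of radius $1/2$ and use convexity.

For distinct $u_0,v_0\in\mathcal K$ put
$$\sigma=\|u_0-v_0\|_\Phi/\theta,\qquad g=\max\{|u_0|,\ |v_0|,\ |u_0-v_0|/\sigma\}.$$
Since $\int\Phi(|u_0-v_0|/\sigma)\le\theta$, condition (6) holds, and $G$ is bounded in terms of $\mathcal K$. The Lipschitz estimate follows from (8) and (11).

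Repeat the construction with $\Phi(N\,\cdot)$ in place of $\Phi$, where $N\ge1$. This gives $\|u(t)\|_\infty\le(6/N)\Phi^{-1}(t^{-a})$ for small $t$, uniformly on $\mathcal K$. As $N$ is arbitrary, (ii) is proved.

**Step 5: proof of (i) and (iii).** Two bounded solutions with the same datum coincide, by Gronwall's lemma. A regular solution can be restarted at any positive time. This holds for almost every time by Fubini's theorem, and then for every time by continuity.

Let $v$ be a regular solution with datum $u_0$. Fix $T'>0$ below its lifespan and apply Step 4 to $\mathcal K=v([0,T'])$. For $0<s<T'/2$, both $v(s+\cdot)$ and $u(\cdot\,;v(s))$ are bounded solutions with datum $v(s)$. Hence
$$v(s+t)=u(t;v(s))\qquad\big(0\le t\le\min\{T,T'/2\}\big).$$
Letting $s\to0$ and using (ii), we get $v(t)=u(t;u_0)$ for small $t$. Uniqueness for later times follows from uniqueness of bounded solutions.

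If $\|u_0\|_\infty\le M$, then $g=|u_0|$ satisfies (6), so the lifespan is at least $T(M)$. This gives the blow-up alternative.

Under the hypotheses in (iii), the Picard iterates are nonnegative, respectively ordered. These properties pass to the limit. They extend to the whole interval of existence by continuity and restarting.

**Step 6: the converse.** Let $h(y)=y\ell(y)$. By (2), condition (W) is equivalent to $\Phi_h\lesssim\Phi$. If $h(y)\le Cf(Cy)$ for large $y$, then $H_h(s)\le C'H_f(Cs)$, and so $\Phi_h\lesssim\Phi_f$. Hence, if (W) fails, then $\Phi_f\lesssim\Phi$ fails as well. Theorem 2(a) provides an unsolvable datum. ∎

## 7. Proofs of Theorem 4 and Proposition 5

**Theorem 4(a).** Condition (W$_0$) implies (W). As in Step 1, it also gives (5) with $J=\mathbb Z$.

Let $0<\|u_0\|_\Phi\le\theta$, $\sigma=\|u_0\|_\Phi/\theta$ and $g=|u_0|/\sigma$. Then $\int\Phi(g)\le\theta$, so $\Phi(V(t))\le(\varepsilon_0/t)^a$ for all $t>0$. Moreover,
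$$\ell(6V)V\le2\sum_{j\in\mathbb Z}b_j2^j1_{\{V>2^j\}}.$$
By Lemma 7, $D[\ell(6V)V]\le V/2$ for all $t>0$. Step 3 therefore works for every $T$. The estimate follows from (8) and (11) with $v_0=0$. ∎

**Theorem 4(b).** Let $\delta>0$ be so small that the hypothesis applies to data of norm $\delta$. Given $s>0$, choose $t_0$ with $|B(t_0)|=1/\Phi(s)$, and put $u_0=\delta s1_{B(t_0)}$. Then $\|u_0\|_\Phi=\delta$.

If the global solution satisfies $\|u(t)\|_\Phi\le R$, then
$$\operatorname{ess\,inf}_{Q_N}u\le R\,\Phi^{-1}(1/|B(t_N)|)\to0\qquad(N\to\infty).$$
Since $T_\varrho=\infty$, Lemma 8 applies with every $Y>0$. Letting $Y\to0$ gives
$$\int_0^{c_1\delta s}f(y)\,y^{-2-1/a}dy\le C_1\Big(\frac{\Phi(s)}{\delta s}\Big)^{1/a}.$$
By (2), this is the assertion. In the odd convex case, use $y\ell(y)\le f(2y)$ to obtain (W$_0$). ∎

**Theorem 4(c).** Take $g=|u_0|/\sigma$ as in (a), and apply Steps 2 and 3 with $M=1$. This gives a fixed $T\le1$ such that
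$$\|u(T)\|_\Phi+\|u(T)\|_\infty\le C\|u_0\|_\Phi\qquad\text{whenever }\|u_0\|_\Phi\le\theta.$$
Choose $\eta>0$ with $|f(z)|\le b|z|$ on $[-\eta,\eta]$, and put $\tilde f(z)=f(\max\{-\eta,\min\{z,\eta\}\})$. Then $\tilde f$ is globally Lipschitz and $|\tilde f(z)|\le b|z|$. Let $w$ be the global solution for $\tilde f$ with datum $u(T)$.

If $|\tilde f(w(s))|\le q(s)|w(s)|$ for a bounded function $q(s)\ge0$, iteration of the Duhamel inequality gives
$$|w(t)|\le\exp\Big(\int_0^tq\Big)\,S(t)|u(T)|. \tag{12}$$
Taking $q=b$ and using (1), we get
$$\|w(t)\|_\Phi+\|w(t)\|_\infty\le Ce^{-(\lambda_\beta-b)t}\|u_0\|_\Phi.$$
For small data, $\|w(t)\|_\infty\le\eta e^{-(\lambda_\beta-b)t}$. So $w$ solves the original equation and continues $u$ globally.

Under the Dini condition, $q(s)=\ell(\eta e^{-(\lambda_\beta-b)s})$ is integrable on $(0,\infty)$. Using this $q$ in (12) gives the rate $\lambda_\beta$. ∎

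**Proposition 5.** Let $u$ be mild on $[0,T)$ and let $T'<T$. The set $u([0,T'])$ is compact in $M_\Phi$. As in Step 4, $\int\Phi(K|u(t)|)$ is therefore bounded on $[0,T']$.

For large $M$, the function $f(u)1_{\{|u|\le M\}}$ is bounded, while $f(u)1_{\{|u|>M\}}$ lies in $L^\infty((0,T'),L^r)$. By (K1), (K2) and Hölder's inequality,
$$\|S(t)h\|_\infty\le(\kappa t^{-a})^{1/r}\|h\|_r.$$
Since $a/r<1$, the function $D[f(u)]$ is bounded on $\mathbb R^d\times(0,T')$. Finally, $u_0\in L^1+L^\infty$, so $S(t)u_0$ is bounded away from $t=0$. Hence $u$ is regular. ∎

## 8. Relation to the earlier conditions

**(I) is strictly stronger than (W).** By (2), the intervals $[\Phi(2^j),2\Phi(2^j))$ are disjoint. So (I) implies
$$\Sigma:=\sum_{j\ge0}\ell(\lambda2^j)\,\Phi(2^j)^{-1/a}<\infty.$$
Since $\Phi(s)/s$ is nondecreasing,
$$\int_\lambda^{\lambda2^k}\ell(y)\,y^{-1-1/a}dy\le C\sum_{j=1}^k\ell(\lambda2^j)\,2^{-j/a}\le C\,\Sigma\,\Big(\frac{\Phi(2^k)}{2^k}\Big)^{1/a}.$$
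By (2), this gives (W). Summing over $j\in\mathbb Z$ instead shows that the global integral condition of [3, 8] implies (W$_0$).

Neither implication can be reversed. For $f(u)=|u|^{p-1}u$ with $p>p_*$ and $\Phi(s)=s^{a(p-1)}$, condition (W$_0$) holds and (I) fails.

**Rapidly growing nonlinearities.** The hypotheses (C) and (G) of [3, 8] imply that $f$ is unbounded and $f^2\lesssim f$ [8, Lemma 6.1]. Let $f$ be any nondecreasing function with these two properties. By iteration, $f^k\approx f$ for every $k>0$, and $f$ grows faster than every power. For large $s$, monotonicity gives
$$\Phi_f(s)\le s(1+f(s))^a,\qquad\Phi_f(2s)\ge c\,(f(s)/s)^a.$$
Hence $\Phi_f\approx f$.

If $\Phi\lesssim f$, then $\Phi^2\lesssim\Phi_f$, so the condition in Theorem 2(b) fails. If $\Phi\gtrsim f$ and (C), ($\Lambda$) hold, then (W) holds by Step 6. This recovers both halves of the local critical-function theorem of [3, 8], without regular variation. In the second case $|f(z)|\le|z|\ell(|z|)\le Cf(2|z|)$ for large $|z|$, so Proposition 5 applies. This removes the condition on $\Phi$ near $0$ from the uniqueness theorems of [3, 8].

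**Lebesgue spaces.** For $\Phi(s)=s^q$, the condition $\Phi_f\lesssim\Phi$ reads
$$f(s)=O(s^{1+q/a})\quad(q>1),\qquad\int_1^\infty f(y)\,y^{-2-1/a}dy<\infty\quad(q=1).$$
For $\beta=1$ these are equivalent to the growth conditions of [12]. When they fail, Theorem 2 excludes every nonnegative solution, not only those that remain bounded in $L^q$.

## References

1. P. Baras, M. Pierre, *Critère d'existence de solutions positives pour des équations semi-linéaires non monotones*, Ann. Inst. H. Poincaré Anal. Non Linéaire 2 (1985).
2. C. Bennett, R. Sharpley, *Interpolation of Operators*, Academic Press, 1988.
3. D. G. Bhimani, M. Majdoub, R. Manna, *Confinement effects for semilinear fractional Hermite heat equations with nonlinearities of arbitrarily rapid growth*, arXiv:2610.08074.
4. H. Brezis, T. Cazenave, *A nonlinear heat equation with singular initial data*, J. Anal. Math. 68 (1996).
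5. G. Y. Diebou, N. C. Phuc, *Optimal global well-posedness for semilinear heat equations*, arXiv:2610.27365.
6. Y. Fujishima, K. Hisa, K. Ishige, R. Laister, *Solvability of superlinear fractional parabolic equations*, arXiv:2204.08243.
7. Y. Fujishima, K. Hisa, K. Ishige, R. Laister, *Local solvability and dilation-critical singularities of supercritical fractional heat equations*, arXiv:2308.05240.
8. Y. Fujishima, K. Hisa, R. Laister, *Well-posedness of heat equations with nonlinearities of arbitrarily rapid growth*, arXiv:2504.06104.
9. Y. Fujishima, N. Ioku, *Existence and nonexistence of solutions for the heat equation with a superlinear source term*, J. Math. Pures Appl. 118 (2018).
10. K. Hisa, K. Ishige, *Existence of solutions for a fractional semilinear parabolic equation with singular initial data*, Nonlinear Anal. 175 (2018).
11. N. Ioku, K. Ishige, T. Kawakami, *Existence of solutions to a fractional semilinear heat equation in uniformly local weak Zygmund type spaces*, arXiv:2402.14319.
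12. R. Laister, J. C. Robinson, M. Sierżęga, A. Vidal-López, *A complete characterisation of local existence for semilinear heat equations in Lebesgue spaces*, Ann. Inst. H. Poincaré Anal. Non Linéaire 33 (2016); arXiv:1407.2444.
13. R. Laister, M. Sierżęga, *A blow-up dichotomy for semilinear fractional heat equations*, arXiv:1912.01537. (A Fujita-type criterion for general convex $f$ when $\varrho=0$; compare Theorem 4(a), (b).)
14. Y. Miyamoto, M. Suzuki, *Thresholds on growth of nonlinearities and singularity of initial functions for semilinear heat equations*, arXiv:2104.14773.
15. J. C. Robinson, M. Sierżęga, *Supersolutions for a class of semilinear heat equations*, Rev. Mat. Complut. 26 (2013).
16. F. B. Weissler, *Local existence and nonexistence for semilinear parabolic equations in $L^p$*, Indiana Univ. Math. J. 29 (1980).
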